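\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}
\title[Torelli classes and cyclic covers]{An elementary proof of Koberda's dichotomy for Torelli mapping classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{thm}{section}

\newcommand{\gam}{\Gamma}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}
\begin{abstract}
Let $\psi$ be a mapping class of a finite type hyperbolic surface which is trivial on integral homology. Koberda showed that either $\psi$ has a homological eigenvalue outside the unit disk on a finite abelian cover, or the fundamental group of its mapping torus has positive homology gradient and is large. We give a short proof from first principles. It rests on the congruence $(x-1)^q\equiv x^q-1\pmod q$ and the pigeonhole principle, and it shows that cyclic covers in any one prescribed direction suffice.
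\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\Sigma$ be a connected surface of finite type with $\chi(\Sigma)<0$, and fix an interior point $p$. The surface may be closed or not, and it need not be orientable. We regard a mapping class $\psi\in\Mod(\Sigma,p)$ as an automorphism of $G=\pi_1(\Sigma,p)$, so that it acts on the first homology of every cover defined by a $\psi$--invariant subgroup. We call $\psi$ a {\bf Torelli class} if it is the identity on $H_1(\Sigma,\bZ)$. The mapping torus $M_\psi$ has fundamental group $G\rtimes_\psi\bZ$.

A group $\gam$ is {\bf large} if a nonabelian free group is a quotient of one of its finite index subgroups. It has {\bf positive homology gradient} if there are a prime $\ell$ and a strictly decreasing sequence of finite index normal subgroups $N_i$ of $\gam$ with
\[\inf_i\frac{\dim H_1(N_i,\bZ/\ell\bZ)}{[\gam:N_i]}>0.\]
Our purpose is to give a simple proof of the following result.

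\begin{thm}[Koberda {\cite[Theorem 1.3]{K1}}]\label{t:dichotomy}
Every Torelli class $\psi\in\Mod(\Sigma,p)$ has one or both of these properties:
\begin{enumerate}
\item For some finite abelian cover $\Sigma'\to\Sigma$, the spectral radius of $\psi$ on $H_1(\Sigma',\bR)$ exceeds $1$. Hence $\psi$ has infinite order on $H_1(\Sigma',\bZ)$.
\item The group $\pi_1(M_\psi)$ has positive homology gradient and is large.
\end{enumerate}
\end{thm}

The {\bf Magnus kernel} consists of the Torelli classes which are the identity on the first homology of the universal abelian cover. As in \cite{K1}, one obtains:

\begin{cor}\label{c:magnus}
Mapping tori of elements of the Magnus kernel have large fundamental groups.
\end{cor}

We will derive Theorem \ref{t:dichotomy} from a more precise statement. Choose any surjection $\phi:G\to\bZ$; one exists because $b_1(\Sigma)\geq1-\chi(\Sigma)>0$. Let $\Sigma_n$ be the cyclic cover with fundamental group $G_n=\phi^{-1}(n\bZ)$, and let $\rho_n$ be the spectral radius of $\psi$ on $H_1(\Sigma_n,\bR)$.

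\begin{thm}\label{t:cyclic}
Let $\psi$ be a Torelli class with $\rho_q\leq1$ for infinitely many primes $q$. Then $\phi$ extends to a homomorphism $\Phi:\pi_1(M_\psi)\to\bZ$ such that
\[b_1\big(\Phi^{-1}(n\bZ)\big)\geq n+1\qquad\text{for all }n\geq1.\]
\end{thm}

We know of two earlier proofs of Theorem \ref{t:dichotomy}. The one in \cite{K1} represents $\psi$ by a matrix of Laurent polynomials in several variables. It identifies the eigenvalues as fractional monomials, using either Laurent's theorem on torsion points of subvarieties of tori \cite{Lau} or an analysis of the branches of the characteristic polynomial. It then applies Lackenby's largeness criterion involving property ($\tau$) \cite{La2}. A shorter deduction is contained in the proofs of \cite[Corollary 1.3 and Lemma 5.2]{K2}. It combines Kronecker's theorem, Hironaka's formula for Betti numbers of abelian covers \cite{Hi}, and the same theorems of Laurent and Lackenby, and it builds a tower of covers from a translated subtorus. In related work, Sun \cite{Su} studies homological spectral radii through Boyd's classification of polynomials of Mahler measure one \cite{Bo}.

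The proof below needs none of these results. The point is that the Torelli hypothesis controls the \emph{orders} of the eigenvalues: if $q$ is an odd prime and $\rho_q\leq1$, then they are $q$--th roots of unity. So on the part of the homology where the deck generator acts by $\zeta=e^{2\pi i/q}$, each eigenvalue is an integer power $\zeta^a$. It also lies within $O(1/q)$ of $1$, which bounds $a$, and one value of $a$ therefore recurs. This integer defines $\Phi$. Since the resulting covers of $M_\psi$ all come from one map to the circle, largeness has a one--paragraph proof.

Much deeper theorems are now known about arbitrary finite covers. Closed hyperbolic $3$--manifold groups are large by Agol \cite{Ag}, and pseudo-Anosov classes have lifts of homological spectral radius greater than $1$ by Liu \cite{Li} and, for surfaces with boundary, Hadari \cite{Ha}. Those statements do not provide the abelian cover or the chain of normal subgroups in Theorem \ref{t:dichotomy}, and we do not use them.

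\section{Acknowledgements}
The plan of finding a monomial eigenvalue of a polynomial matrix and cancelling it by an inner automorphism is Koberda's \cite{K1}, and the covers $\Sigma_n$ are used in \cite{K2}. The module in Section \ref{s:torelli} is the classical Alexander module (see Milnor \cite{Mi}). Lemma \ref{l:large} is a known form of a criterion of Howie \cite{Ho}; see Button \cite[Section 2]{Bu}. The proof we include adapts the disjointness arguments of Cooper, Long and Reid \cite{CLR} and of Lackenby \cite{La1}. The second half of the proof of Lemma \ref{l:roots} is the classical argument for the lemma of Minkowski and Serre, for which see \cite{SZ}. Related congruences are applied to mapping classes by Detcherry \cite{De}. What is offered as new is the use of Lemmas \ref{l:roots} and \ref{l:monomial} in place of the theory of torsion points, and the resulting Theorem \ref{t:cyclic}.

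\section{Torelli automorphisms and an infinite cyclic cover}\label{s:torelli}
In this section we attach a matrix of one--variable Laurent polynomials to a Torelli class $\psi$. We will twice use the abelianization of a semidirect product,
\begin{equation}\label{e:ab}
(N\rtimes_\alpha\bZ)^{ab}=\big(N^{ab}/(\alpha-1)N^{ab}\big)\oplus\bZ.
\end{equation}

Put $K=\ker\phi$ and $L=K^{ab}$, and fix $g\in G$ with $\phi(g)=1$. Conjugation by $g$ induces an automorphism $t$ of $L$ which is independent of the choice of $g$. Since $\phi\circ\psi=\phi$, the automorphism $\psi$ preserves $K$ and every $G_n$, and it commutes with $t$ on $L$. The group $G$ is generated by $g$ and finitely many elements of $K$, so $L$ is a finitely generated $\bZ[t^{\pm1}]$--module.

Let $L_n=L/(t^n-1)L$. Applying \eqref{e:ab} to $G_n=K\rtimes\langle g^n\rangle$, we find that the inclusion $K\subset G_n$ induces an injection
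\begin{equation}\label{e:sub}
L_n\hookrightarrow H_1(\Sigma_n,\bZ)
\end{equation}
with cokernel $\bZ$. The case $n=1$ shows that $\psi$ is the identity on $L_1$, that is,
\begin{equation}\label{e:torelli}
(\psi-1)L\subset(t-1)L.
\end{equation}

The rank of $L_n$ is $b_1(\Sigma_n)-1\geq-n\chi(\Sigma)\geq n$, so $L\otimes\bC$ has infinite dimension. It is a finitely generated module over the principal ideal domain $\bC[t^{\pm1}]$, and its torsion submodule has finite dimension. The quotient $V$ by that submodule is therefore free of some rank $r\geq1$. Let $A(t)$ be the matrix of $\psi$ in a basis of $V$. By \eqref{e:torelli} we have $A(1)=I$. The Chinese remainder theorem gives a surjection
\begin{equation}\label{e:quot}
L_n\otimes\bC\twoheadrightarrow V/(t^n-1)V=\bigoplus_{\zeta^n=1}\bC^r,
\end{equation}
where $t$ and $\psi$ act on the summand indexed by $\zeta$ as $\zeta I$ and $A(\zeta)$.

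\section{Large groups and cyclic covers}
We next show that growth of Betti numbers in cyclic covers forces largeness.

\begin{lemma}[Compare \cite{Ho}, \cite{Bu}]\label{l:large}
Let $\gam$ be a finitely presented group, let $\Phi:\gam\to\bZ$ be onto, and put $\gam_n=\Phi^{-1}(n\bZ)$. If the numbers $b_1(\gam_n)$ are unbounded, then $\gam$ is large.
\end{lemma}
\begin{proof}
Realize $\Phi$ by a simplicial map from a finite connected complex $X$ with $\pi_1(X)=\gam$ to a triangulated circle. Let $E$ be the number of edges of $X$, and choose $n$ with $b_1(\gam_n)\geq E+2$. Pulling back the connected $n$--fold cover of the circle gives a cover $X_n\to X$ with $\pi_1(X_n)=\gam_n$, and a simplicial map $f:X_n\to S^1$ representing a nonzero class $w\in H^1(X_n,\bZ)$.

Write $X_n=U\cup W$, where $U$ is the preimage under $f$ of one closed edge and $W$ is the preimage of the union of the other closed edges. The class $w$ vanishes on $W$, since $f(W)$ lies in an arc. The complex $U$ projects isomorphically to a subcomplex of $X$, so $b_1(U)\leq E$. Thus the kernel of $H^1(X_n,\bZ)\to H^1(U,\bZ)$ has rank at least $2$, and it contains a class $u$ linearly independent of $w$.

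By homotopy extension, $u$ and $w$ are represented by maps $X_n\to S^1$ which send $U$ and $W$, respectively, to the basepoint. Together they define a map $X_n\to S^1\times S^1$ with values in $S^1\vee S^1$. The image of $\gam_n$ in $\pi_1(S^1\vee S^1)$ is free. It is not cyclic, because the independent classes $u$ and $w$ both factor through it.
\end{proof}

\section{Specializing to covers of prime degree}
We return to the notation of Section \ref{s:torelli}. The next two lemmas are the heart of the proof.

\begin{lemma}\label{l:roots}
If $q$ is an odd prime and $\rho_q\leq1$, then every eigenvalue $\lambda$ of $\psi$ on $L_q\otimes\bC$ satisfies $\lambda^q=1$.
\end{lemma}
\begin{proof}
Since $\psi$ and $t$ commute, iterating \eqref{e:torelli} gives $(\psi-1)^qL\subset(t-1)^qL$. As $(x-1)^q\equiv x^q-1\pmod q$, it follows that
\[(\psi^q-1)L\subset(t^q-1)L+qL.\]
So on the lattice $L_q/\text{torsion}$ we have $\psi^q-1=qB$ for an integer matrix $B$.

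The eigenvalues of $B$ are the numbers $(\lambda^q-1)/q$. By \eqref{e:sub} we have $|\lambda|\leq1$, so these numbers have modulus at most $2/q<1$. Hence the integer matrices $B^k$ tend to zero, and $B$ is nilpotent. Thus $\lambda^q=1$.
\end{proof}

\begin{lemma}\label{l:monomial}
If $\rho_q\leq1$ for infinitely many primes $q$, then there is an integer $a$ such that $\det(A(t)-t^aI)$ is the zero Laurent polynomial.
\end{lemma}
\begin{proof}
Since $A(1)=I$, there is a constant $C$ such that $\|A(e^{2\pi ix})-I\|\leq C|x|$ in the operator norm for all real $x$. Let $q$ be an odd prime with $\rho_q\leq1$, put $\zeta_q=e^{2\pi i/q}$, and pick an eigenvalue of $A(\zeta_q)$. By \eqref{e:quot} and Lemma \ref{l:roots}, it equals $\zeta_q^{a}$ for some integer $a$ with $|a|\leq q/2$. Then
\[\frac{4|a|}{q}\leq2\sin\frac{\pi|a|}{q}=|\zeta_q^{a}-1|\leq\|A(\zeta_q)-I\|\leq\frac{C}{q}.\]
So $|a|\leq C/4$, and a single value of $a$ occurs for infinitely many $q$. For this value, $\det(A(t)-t^aI)$ has infinitely many roots $\zeta_q$.
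\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cyclic}]
Take $a$ from Lemma \ref{l:monomial}, and define an automorphism of $G$ by $\theta(x)=g^{-a}\psi(x)g^a$. It preserves $\phi$ and acts on $L$ as $t^{-a}\psi$. Since $\theta$ and $\psi$ differ by an inner automorphism, $\pi_1(M_\psi)=G\rtimes_\theta\bZ$. Let $\Phi$ be $\phi$ on $G$ and zero on this $\bZ$ factor. Then $\Phi^{-1}(n\bZ)=G_n\rtimes_\theta\bZ$. By \eqref{e:ab}, it suffices to show that $\theta-1$ has nullity at least $n$ on $H_1(\Sigma_n,\bC)$.

The nullity of an endomorphism of a finite dimensional space is the dimension of both its kernel and its cokernel. It therefore cannot increase on passing to an invariant subspace or to a quotient. Pass to the subspace given by \eqref{e:sub}, and then to its quotient \eqref{e:quot}. On each of the $n$ summands, $\theta-1$ acts as $\zeta^{-a}A(\zeta)-I$, which is singular by the choice of $a$.
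\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dichotomy}]
If the first alternative fails, then $\rho_q\leq1$ for every prime $q$. Let $\Phi$ be given by Theorem \ref{t:cyclic}, and let $\ell$ be any prime. The subgroups $N_i=\Phi^{-1}(\ell^i\bZ)$ of $\pi_1(M_\psi)$ are nested and normal, $N_i$ has index $\ell^i$, and
\[\dim H_1(N_i,\bZ/\ell\bZ)\geq b_1(N_i)>\ell^i.\]
The homology gradient of this sequence is thus at least $1$. The group $\pi_1(M_\psi)$ is finitely presented, so it is large by Lemma \ref{l:large}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:magnus}]
Let $\psi$ lie in the Magnus kernel. For $x\in G_n$ we have $\psi(x)x^{-1}\in[G,G]$. So $\psi-1$ maps $H_1(\Sigma_n,\bZ)$ into the image of $[G,G]^{ab}$, on which $\psi$ is the identity. Hence $(\psi-1)^2=0$ and $\rho_n=1$ for all $n$. Now apply Theorem \ref{t:cyclic} and Lemma \ref{l:large}.
\end{proof}

\section{Some examples: point--pushing maps and free group automorphisms}
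The exponent $a$ cannot be dispensed with. Let $\psi$ be the point--pushing map which acts on $G$ as conjugation by $g$. It acts on each $H_1(\Sigma_n,\bR)$ as a generator of the deck group, so $\rho_n=1$. The obvious index $n$ subgroups $G_n\rtimes_\psi\bZ$ of $\pi_1(M_\psi)$ all have first Betti number $b_1(\Sigma)+1$. On the other hand $A(t)=tI$, so $a=1$ and $\theta$ is the identity. The proof selects the subgroups $G_n\times\bZ$, whose first Betti numbers grow linearly. When $\Sigma$ is a pair of pants they equal $n+2$, so the gradient obtained is exactly $1$.

Finally, the only properties of $G$ that we used are that it is finitely presented and that the numbers $b_1(G_n)$ are unbounded. Theorems \ref{t:dichotomy} and \ref{t:cyclic} therefore hold, with the same proofs, for any such pair $(G,\phi)$ and any automorphism $\psi$ which is the identity on $G^{ab}$, with $G\rtimes_\psi\bZ$ in place of $\pi_1(M_\psi)$. This includes every homologically trivial automorphism of a nonabelian free group of finite rank, whether or not it comes from a surface.

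\end{document}
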